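# The Equilibration Time of Network Rewiring Models from Any Initial Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Plato solved for the mean degree distribution of a bipartite network rewired by random and preferential attachment. We determine when the whole probability law of the degree distribution reaches equilibrium. For all parameter values and every initial network, the total variation distance falls from near one to near zero within a bounded number of relaxation times. The fall occurs when the mean comes within Hellinger distance one half of equilibrium. In the power law regime we express this time through the amplitudes of the exact solution, and evaluate it for the uniform and the slowest initial conditions. The results also prove cutoff for the allele frequency spectrum of the infinite alleles Moran model.

## 1 Introduction

Networks of constant size which evolve by rewiring are used to describe cultural transmission, urn processes and the inheritance of genes [1, 2]. When edges are reattached by a mixture of random and preferential choices, Evans and Plato [1] found the mean degree distribution exactly, at all times and for all finite parameters. Its late time decay is set by the third largest eigenvalue $\lambda_2$, with time scale $\tau_2=-1/\ln\lambda_2$. The process is equivalent to the neutral Moran model of population genetics [3, 4].

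An observed network is a single realisation, however, and much less is known about when a realisation looks like a sample from equilibrium. Sharp results exist for a fixed number of labelled vertices [5, 6, 7], but a degree distribution ignores labels and usually involves many vertices. For the unlabelled problem the closest result is an upper bound of Watkins [8], which does not depend on the initial condition.

Here we locate the equilibration time of the full law, with an error of order $\tau_2$, for *every* initial network and *all* parameter values. It is a time $T$ which can be read off from the solution in [1], and the constants in the error are absolute. In the power law regime we find

$$
T=\max_{m\ge2}\tau_m\ln^+|A_m|+O(\tau_2),
$$

where $\tau_m$ and $A_m$ are the time scale and normalised initial amplitude of the $m$-th eigenfunction.

The model is defined in Section 2. We bound its fluctuations in Section 3 and study samples of its edges in Section 4. These are combined in Section 5 to give the main result, equations (21)–(23). The explicit times (31), (32) and (34) are derived in Section 6. Section 7 compares the results with work on related models.

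## 2 The Model

There are $E\ge3$ individuals, each joined by one edge to one of $N\ge2$ artifacts. Artifact $i$ has degree $X_i(t)$, and the initial degrees $x_i=X_i(0)$ are fixed but arbitrary. At each step a departure artifact $I$ and an arrival artifact $J$ are drawn independently. A given artifact of degree $k$ is drawn with respective probabilities

$$
\Pi_R(k)=\frac kE,\qquad \Pi_A(k)=\frac{p_r}{N}+p_p\frac kE,\qquad p_r+p_p=1,\quad 0<p_r\le1. \tag{1}
$$

One edge is then moved from $I$ to $J$, where $I=J$ is allowed.

Each $X_i$ is by itself a birth and death chain. We call its transition matrix $P$ and its equilibrium $\pi$. The mean number of artifacts of degree $k$ is

$$
n(k,t)=\sum_iP^t(x_i,k),\qquad n(k):=\lim_{t\to\infty}n(k,t)=N\pi(k). \tag{2}
$$

This is the function found in [1], along with the eigenvalues of $P$. Writing $w_j=Ep_r+jp_p$, these are

$$
\lambda_m=1-\frac{m\,w_{m-1}}{E^2},\qquad \tau_m=-\frac1{\ln\lambda_m},\qquad 0\le m\le E. \tag{3}
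$$

They are all non-negative, with $\lambda_1\ge2/3$ and $\lambda_2\ge1/3$.

By the *histogram* we mean the random vector which counts the artifacts of each degree in one realisation. It is a Markov chain. Let $d(t)$ be the total variation distance between its law at time $t$ and its equilibrium law. Thus $d(t)$ is non-increasing, and it bounds the error in the probability of any event defined by the degree distribution.

We compare $d(t)$ with two quantities which involve only the mean,

$$
H(t)^2=\sum_{k=0}^E\Big(\sqrt{n(k,t)}-\sqrt{n(k)}\Big)^2,\qquad T=\min\{t:H(t)\le\tfrac12\}. \tag{4}
$$

Note that the sum is not divided by $N$. As a Hellinger distance, $H$ is non-increasing. For any set $S$ of degrees the triangle inequality gives

$$
\sqrt{n(S,t)}\le\sqrt{n(S)}+H(t). \tag{5}
$$

Expectations are written $\mathbb E$. Falling and rising factorials are $k^{\underline j}$ and $(k)_j$. The positive constants $C$ and $c$ may change from line to line, and they are absolute until Section 6.

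## 3 Fluctuations of the Degree Distribution

### 3.1 Correlations between Artifacts

A rewiring changes at most two degrees. We show that as a result, for any functions $f_i\ge0$,

$$
\mathbb E\prod_if_i(X_i(t))\le\prod_i\big(\mathbb E f_i(X_i(t))^2\big)^{1/2}. \tag{6}
$$

This has the form of an inequality of Carlen, Lieb and Loss for permutations [11].

First take one random index $I$ with probabilities $q_i$, and functions $h_i\ge0$ on $\{0,1\}$. We claim that

$$
\mathbb E\prod_i h_i(\mathbf 1_{I=i})\le\prod_i\big(\mathbb Eh_i(\mathbf 1_{I=i})^2\big)^{1/2}.
$$

By continuity and scaling we may set $h_i(0)=1$ and $h_i(1)=y_i$. The claim becomes $(\sum q_iy_i)^2\le\prod(1-q_i+q_iy_i^2)$.

Merge two indices into one with $q=q_1+q_2=1-r$ and $qy=q_1y_1+q_2y_2$. The left side is unchanged. The right side cannot increase, since by Cauchy–Schwarz

$$
(r+q_2+q_1y_1^2)(r+q_1+q_2y_2^2)\ge r^2+r(q+qy^2)+q^2y^2=r+qy^2 .
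$$

When only one index is left there is equality, which proves the claim.

Apply the claim to $J$ and then to $I$. One step of the process then maps $\prod f_i$ to at most $\prod(Pf_i^2)^{1/2}$, and iteration gives (6). Letting $t\to\infty$ shows that (6) also holds in equilibrium.

We need two consequences. Put $f_i=1+\epsilon g_i$ with $g_i$ centred, and compare terms of order $\epsilon^2$. This gives $\mathrm{Var}\sum g_i(X_i)\le2\sum\mathrm{Var}\,g_i(X_i)$. Hence for any vectors $u_k$ in a Euclidean space,

$$
\mathbb E\Big\|\sum_iu_{X_i(t)}\Big\|^2\le\Big\|\sum_kn(k,t)u_k\Big\|^2+2\sum_kn(k,t)\|u_k\|^2. \tag{7}
$$

Next let $F=\prod_if(X_i)$ with $f>0$, which is a function of the histogram. If $Q_t$ and $Q_\infty$ are the two laws of the histogram, then

$$
1-d(t)\le\sum\sqrt{Q_tQ_\infty}\le\big(\mathbb E_tF\;\mathbb E_\infty F^{-1}\big)^{1/2}.
$$

Take $f(k)^4=n(k)/(n(k,t)+\epsilon)$ and let $\epsilon\downarrow0$. By (6) and the inequality of arithmetic and geometric means, each expectation is at most

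$$
\Big(\frac1N\sum_k\sqrt{n(k,t)n(k)}\Big)^{N/2}=\Big(1-\frac{H(t)^2}{2N}\Big)^{N/2}.
$$

Therefore

$$
1-d(t)\le e^{-H(t)^2/4}. \tag{8}
$$

### 3.2 The Degree of a Single Artifact

Let $X$ have law $\mu=P^t(x,\cdot)$. Its mean and variance obey

$$
\bar x_{t+1}=\lambda_1\bar x_t+\frac{p_r}N,\qquad V_{t+1}\le\lambda_1^2V_t+\frac{2\bar x_t}E+\frac{p_r}N .
$$

The second holds because the variance of one step is at most $\Pi_R+\Pi_A$. Since $\lambda_1\ge2/3$, induction gives $V_t\le3\bar x_t/p_r$. In the coordinate $v(k)=\sqrt{p_rk}$, and with $\bar x=\bar x_t$, this implies

$$
\mathbb E\big(v(X)-v(\bar x)\big)^2\le3. \tag{9}
$$

We also need a conditional version. Whenever the conditioning event has positive probability,

$$
\mathbb E\big[v(X)-v(b)\mid X\ge b\big]\le\big(v(\bar x)-v(b)\big)_++7. \tag{10}
$$

To prove it, note that $P$ is tridiagonal and is similar, by a diagonal matrix, to a positive semidefinite matrix. Its adjacent principal $2\times2$ minors are therefore non-negative, and its other $2\times2$ minors are trivially so. By the Cauchy–Binet formula $P$ preserves the likelihood ratio order. Consequently the list

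$$
P^0(0,\cdot),\dots,P^t(0,\cdot),\;P^t(1,\cdot),\dots,P^t(E,\cdot),\;P^{t-1}(E,\cdot),\dots,P^0(E,\cdot)
$$

increases in that order, and $\mathbb E[v(X)\mid X\ge b]$ increases along it. The list contains $\mu$, and its means run from $0$ to $E$ in steps of at most one.

Take the first law at or after $\mu$ whose mean $x^*$ has $v(x^*)\ge v(b)+3$. If there is none, then $v(E)<v(b)+3$ and (10) is immediate. Otherwise $v(x^*)\le\max\{v(\bar x),v(b)+4\}$. By (9) this law gives probability at least $2/3$ to $X\ge b$, so its conditional mean of $v(X)-v(x^*)$ is at most $\sqrt{9/2}<3$. This proves (10). Moving down the list proves the mirror inequality for $X\le b$.

Now let $G$ be any set of degrees with $\mu(G)>0$, and let $\hat k$ be the point of $G$ nearest to $k$ in the coordinate $v$. Then

$$
\mathbb E\,|v(X)-v(\hat X)|\le\frac{10\,\mu(G^c)}{\sqrt{\mu(G)}}. \tag{11}
$$

Indeed, by (9) some $g\in G$ has $|v(g)-v(\bar x)|\le R:=\sqrt{3/\mu(G)}$. Consider a maximal interval of $G^c$ lying above $g$, with left end $b$. Conditioning on this interval gives a smaller mean of $v(X)$ than conditioning on $X\ge b$. Since $b-1\in G$, (10) bounds the conditional mean of $|v(X)-v(\hat X)|$ by $R+8$. Intervals below $g$ are treated in the same way, and summing over intervals gives (11).

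## 4 Samples of the Edges

### 4.1 Lines of Descent

After some time the network remembers only a small random sample of its earlier edges. This is the lines of descent construction [12], which we derive with a commutation relation as in [9].

For a network with $j$ edges and degrees $y_i$, let $\mathcal D$ delete a uniformly chosen edge. Let $\mathcal U$ add an edge to artifact $i$ with probability $(Ep_r/N+p_py_i)/w_j$. Kernels act from left to right. On networks with $j$ edges define

$$
\mathcal G_j=(1-\lambda_j)(\mathcal D\mathcal U-1),\qquad \mathcal G_0=0 .
$$

By (1), one step of the model is $1+\mathcal G_E$. Comparing the probabilities of moving an edge between two distinct artifacts gives

$$
(1-\lambda_{j+1})(\mathcal U\mathcal D-1)=\mathcal G_j,\qquad\text{so}\qquad \mathcal U\mathcal G_{j+1}=\mathcal G_j\,\mathcal U .
$$

The kernels $\mathcal K_\ell=\mathcal D^{E-\ell}\mathcal U^{E-\ell}$ therefore satisfy $\mathcal K_\ell(1+\mathcal G_E)=\lambda_\ell\mathcal K_\ell+(1-\lambda_\ell)\mathcal K_{\ell-1}$. It follows that

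$$
(1+\mathcal G_E)^s=\mathbb E\,\mathcal K_{L_s}, \tag{12}
$$

where $L_0=E$ and $L$ steps from $\ell$ to $\ell-1$ with probability $1-\lambda_\ell$. In particular the equilibrium is given by $\mathcal K_0$, a Pólya urn started empty.

The function $h(\ell)=\ell(\ell-1)/(w_\ell w_{\ell+1})$ is an eigenfunction of $L$ with eigenvalue $\lambda_2$, because $\ell w_{\ell-1}-(\ell-2)w_{\ell+1}=2w_1$. Also $h(E)\le1$.

Fix $0<\delta\le1/2$. If $\ell\ge2$ and $\ell>\delta Ep_r$, then $w_\ell\le2\ell/\delta$ and $w_{\ell+1}\le2(\ell+1)/\delta$, so $h(\ell)\ge\delta^2/12$. Markov's inequality gives

$$
\Pr\big(L_s>\max\{1,\delta Ep_r\}\big)\le12\lambda_2^s/\delta^2. \tag{13}
$$

Let $\Delta_\ell$ be the total variation distance between the histogram of $\ell$ edges sampled at time $t$ and that of $\ell$ edges sampled in equilibrium. It increases with $\ell$, and $\Delta_0=\Delta_1=0$. All our kernels commute with relabelling the artifacts, so (12) gives $d(t+s)\le\mathbb E\Delta_{L_s}$.

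We now *thin* the network by keeping each edge independently with probability $\rho=\delta p_r$. Let $\Delta_{\rm thin}$ be the corresponding distance between thinned histograms. The number of edges kept is binomial, is independent of the network, and can be read from the histogram. Hence $\Delta_{\rm thin}$ is the binomial average of $\Delta_\ell$.

A binomial median is at least the integer part of the mean [17], so $\Delta_{\lfloor E\rho\rfloor}\le2\Delta_{\rm thin}$. Together with (13) this gives

$$
d(t+s)\le2\Delta_{\rm thin}+12\lambda_2^s/\delta^2. \tag{14}
$$

### 4.2 Thinning a Single Artifact

Given the network, the thinned degrees are independent, and degree $k$ is thinned to the law $B_k=\mathrm{Bin}(k,\rho)$. By unimodality,

$$
\|B_{k+1}-B_k\|_{TV}=\rho\max_jB_k(j)\le\frac{C\rho}{\sqrt{1+k\rho}} .
$$

Summing over intermediate degrees gives

$$
\|B_k-B_{k'}\|_{TV}\le C\sqrt\delta\,|v(k)-v(k')|. \tag{15}
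$$

Let $\nu=\sum_k\pi(k)B_k$, and define vectors $u_k=N^{-1/2}(B_k/\nu-1)$ in $L^2(\nu)$. They satisfy

$$
\sum_kn(k)u_k=0,\qquad\sum_kn(k)\|u_k\|^2\le2\delta. \tag{16}
$$

The first relation is the definition of $\nu$. For the second, let $D_\ell(k,j)$ be the hypergeometric probability that an artifact of degree $k$ has $j$ edges in a sample of size $\ell$. The Pólya urn is exchangeable, so the reverse of $D_\ell$ under $\pi$ is the kernel $U_\ell$ which grows the urn from $\ell$ to $E$ edges. Thus

$$
\sum_k\pi(k)\,\chi^2\big(D_\ell(k,\cdot)\,\big|\,\pi D_\ell\big)=\mathrm{tr}(D_\ell U_\ell)-1 .
$$

Both kernels are triangular on polynomials. In degree $m$, $D_\ell$ multiplies the leading coefficient by $\ell^{\underline m}/E^{\underline m}$. The kernel $U_\ell$ multiplies it by

$$
\prod_{r=\ell}^{E-1}\frac{w_{r+m}}{w_r}=\prod_{j=0}^{m-1}\frac{w_{E+j}}{w_{\ell+j}}\le p_r^{-m}.
$$

Now average over $\ell\sim\mathrm{Bin}(E,\rho)$, for which $\mathbb E\,\ell^{\underline m}=E^{\underline m}\rho^m$. Joint convexity of $\chi^2$ bounds the second sum in (16) by $\sum_{m\ge1}\delta^m\le2\delta$.

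### 4.3 Unordered Samples

For any list of degrees $y_1,\dots,y_N$, put

$$
\beta=\Big\|\sum_iu_{y_i}\Big\|^2,\qquad\gamma=\sum_i\|u_{y_i}\|^2 .
$$

Let $Q_y$ be the law of the histogram of independent draws from $B_{y_1},\dots,B_{y_N}$. Let $Q_\nu$ be the law of the histogram of $N$ independent draws from $\nu$. Then

$$
\|Q_y-Q_\nu\|_{TV}\le2\sqrt{\beta+\gamma}. \tag{17}
$$

We use the permanent method of Han and Niles-Weed [13], with a reference law which need not be the average of the $B_{y_i}$.

We may assume $\beta+\gamma\le1/4$. Put $e=N^{-1/2}(1,\dots,1)^{\sf T}$, $\Gamma_{ij}=\langle u_{y_i},u_{y_j}\rangle$ and $M=N(ee^{\sf T}+\Gamma)$. Placing the draws in random order and squaring the likelihood ratio gives

$$
1+\chi^2(Q_y|Q_\nu)=\frac{\mathrm{perm}\,M}{N!}.
$$

Let $Z$ be a circular complex Gaussian vector with covariance $M$. Wick's formula and the inequality of means give

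$$
\mathrm{perm}\,M=\mathbb E\prod_i|Z_i|^2\le\mathbb E\Big(\frac1N\sum_i|Z_i|^2\Big)^N=N!\sum_{r_1+\dots+r_N=N}\prod_j\xi_j^{r_j},
$$

where $\xi_1\ge\xi_2\ge\dots\ge0$ are the eigenvalues of $M/N$.

We have $\xi_1\ge1$ and $\mathrm{tr}\,\Gamma=\gamma$, so $\sum_{j\ge2}\xi_j\le\gamma$. The last sum is therefore at most $\xi_1^N/(1-\gamma)$. The eigenvalue equation $e^{\sf T}(\xi_1-\Gamma)^{-1}e=1$ gives

$$
\xi_1=1+e^{\sf T}\Gamma(\xi_1-\Gamma)^{-1}e\le1+\frac{\beta}{N(1-\gamma)} .
$$

Hence $\chi^2\le\exp\{(\beta+\gamma)/(1-\gamma)\}-1\le2(\beta+\gamma)$, which implies (17).

## 5 The Equilibration Time

Fix $t$ and write $H=H(t)$. Put $\varepsilon=1$ if $H\le3/5$, and $\varepsilon=1-d(t)$ otherwise. Assuming $\varepsilon>0$, we will prove that

$$
d(t+s)\le C\lambda_2^{s/5}/\varepsilon\qquad(s\ge0). \tag{18}
$$

In both cases $1+H^2\le C\varepsilon^{-1/2}$, by (8).

The difficulty comes from a few artifacts whose degrees would be very unusual in equilibrium. We first move these to nearby ordinary degrees, and then apply (17).

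Define the ordinary degrees by

$$
G=\{k:\|u_k\|^2\le\eta\},\qquad\eta=200\,\delta/\varepsilon .
$$

By (16), $n(G^c)\le\varepsilon/100$. Every artifact has $\Pr(X_i(t)\in G)\ge\varepsilon/2$. If $H\le3/5$, this holds because (5) gives $n(G^c,t)\le0.49$. Otherwise, the event that all degrees lie in $G$ has probability at least $1-n(G^c)-d(t)\ge\varepsilon/2$.

Replace each $X_i(t)$ by its nearest point $\hat X_i$ in $G$ before thinning. By (15), (11) and (5), this changes the law of the thinned histogram by at most

$$
C\sqrt{\delta/\varepsilon}\;n(G^c,t)\le C\sqrt{\delta/\varepsilon}\,(1+H^2). \tag{19}
$$

Write $\hat u_k=u_{\hat k}$, so that $\|\hat u_k\|^2\le\min\{\eta,\|u_k\|^2\}$. Using (16),

$$
W:=\sum_k\Big(\sqrt{n(k,t)}+\sqrt{n(k)}\Big)^2\|\hat u_k\|^2\le16\delta+2\eta H^2 .
$$

Cauchy–Schwarz and (16) also give

$$
\Big\|\sum_k\big(n(k,t)-n(k)\big)\hat u_k\Big\|\le H\sqrt W,\qquad
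\Big\|\sum_kn(k)\hat u_k\Big\|\le2\sum_{k\notin G}n(k)\|u_k\|\le\sqrt\delta .
$$

For the list $y_i=\hat X_i$ we have $\mathbb E\gamma\le W$, and (7) yields

$$
\mathbb E(\beta+\gamma)\le2H^2W+2\delta+3W\le C\,\frac\delta\varepsilon\,(1+H^2)^2. \tag{20}
$$

By (17), (19) and (20), the thinned histogram at time $t$ is within $C\sqrt\delta/\varepsilon$ of $Q_\nu$.

In equilibrium no replacement is needed. There (7) and (16) give $\mathbb E(\beta+\gamma)\le6\delta$, so that thinned histogram is within $C\sqrt\delta$ of $Q_\nu$. Hence $\Delta_{\rm thin}\le C\sqrt\delta/\varepsilon$. Taking $\delta=\frac12\lambda_2^{2s/5}$ in (14) proves (18).

This gives our main result. **There is an absolute constant $C$ such that, for all $E\ge3$, $N\ge2$ and $0<p_r\le1$, every initial network, and all integers $t,s\ge0$,**

$$
\big(1-d(t)\big)\,d(t+s)\le C\lambda_2^{s/5}, \tag{21}
$$

$$
d(T+s)\le Ce^{-s/(5\tau_2)},\qquad 1-d(T-s)\le Ce^{-s/(5\tau_2)}, \tag{22}
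$$

**where $s\le T$ in the last inequality.**

Equation (21) and the first half of (22) are the two cases of (18). For the second half with $s\ge1$, note that (8) gives $d(T-1)\ge1-e^{-1/16}$. Now apply (21) between the times $T-s$ and $T-1$, and use $\lambda_2\ge1/3$.

In terms of the mixing time $t_{\rm mix}(\epsilon)=\min\{t:d(t)\le\epsilon\}$, we have shown that

$$
|t_{\rm mix}(\epsilon)-T|\le5\tau_2\ln\frac{C}{\epsilon(1-\epsilon)},\qquad0<\epsilon<1. \tag{23}
$$

Any sequence of models and initial conditions with $T/\tau_2\to\infty$ therefore has a *cutoff*: the distance drops from one to zero in a window much shorter than $T$.

In the condensed phase $Ep_r$ is bounded. Taking $\delta=\min\{1/2,1/(Ep_r)\}$ in (13) gives $d(s)\le C(1+Ep_r)^2\lambda_2^s$. By (8), $T=O(\tau_2)$ there for every initial network.

## 6 The Power Law Regime

Put $\theta=Ep_r/p_p$ and $\alpha=\theta/N$. Outside the condensed phase and for small $p_r$, the equilibrium is a power law of exponent $1-\alpha$ with an exponential tail [1]. In this section we assume

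$$
\theta\ge2,\qquad\alpha\le\kappa,\qquad p_p\ge1/\kappa, \tag{24}
$$

and constants may depend on $\kappa$ alone. This allows $p_r\to0$ and $N/E\to\infty$. Under (24), $\tau_1$ and $\tau_2$ are comparable. We use the scaled degree $z=\theta k/E$, which lies between $p_rk$ and $\kappa p_rk$.

### 6.1 The Eigenfunctions

The right eigenfunctions of $P$, orthonormal under $\pi$, are Hahn polynomials [4]. From [14, Section 9.5],

$$
\phi_m(k)=\phi_m(0)\sum_{j=0}^m(-1)^j\binom mj\frac{(m+\theta-1)_j\,k^{\underline j}}{(\alpha)_j\,E^{\underline j}},
$$

$$
\phi_m(0)^2=\frac{(2m+\theta-1)(\theta)_{m-1}(\alpha)_m\,E^{\underline m}}{m!\,(\theta-\alpha)_m\,(E+\theta)_m}\qquad(m\ge1). \tag{25}
$$

The coefficients $c_m$ of [1] are, up to normalisation, the amplitudes

$$
A_m=N^{-1/2}\sum_i\phi_m(x_i).
$$

Conservation of edges gives $A_1=0$. With the norm $\|\sigma\|_n^2=\sum_k\sigma(k)^2/n(k)$,

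$$
H(t)^2\le\chi(t)^2:=\|n(\cdot,t)-n\|_n^2=\sum_{m\ge2}A_m^2\lambda_m^{2t}. \tag{26}
$$

Since $\theta-\alpha\ge\theta/2$, (25) gives $\phi_m(0)^2\le\alpha C^m$. We also have

$$
(m+\theta-1)_j\le\theta^je^{2m^2/\theta},\qquad \frac{k^{\underline j}}{E^{\underline j}}\le\Big(\frac kE\Big)^j,\qquad(\alpha)_j\ge\alpha\,2^{-j}j!
$$

for $1\le j\le m$. Hence

$$
|\phi_m(k)|\le\frac{C^me^{2m^2/\theta}}{\sqrt\alpha}\Big(\alpha+\sum_{j=1}^m\frac{z^j}{j!}\Big). \tag{27}
$$

Bernoulli's inequality and (3) give $\lambda_m\le\lambda_1^{m+m(m-1)/\theta}$. So $\lambda_m^se^{2m^2/\theta}\le(e\lambda_1^s)^m$ once $s\ge2\tau_1$. Summing (27) over $m$, we find for $s\ge C\tau_1$ that

$$
\|P^s(k,\cdot)-\pi\|_n\le\frac1{\sqrt N}\sum_{m\ge1}\lambda_m^s|\phi_m(k)|\le\frac{C\lambda_1^s}{\sqrt\theta}\,(\alpha+z)\,e^{C\lambda_1^sz}. \tag{28}
$$

The factorial moments of $\pi$ are $(\alpha)_jE^{\underline j}/(\theta)_j\le(\alpha)_j(E/\theta)^j$. Thus $\sum_k\pi(k)(1+\theta/2E)^k\le2^\alpha$, and there is a constant $c_0>0$ with

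$$
\sum_kn(k)\,(e^{c_0z}-1)\le N(2^\alpha-1)\le C\theta. \tag{29}
$$

### 6.2 Hubs and the Slowest Initial Condition

Let $z_{\max}\le\theta$ be the largest initial scaled degree. The initial values of $\alpha+z$ sum to $2\theta$, so (28) gives the first of the two bounds

$$
\chi(t)\le C\sqrt\theta\,\lambda_1^t\,e^{C\lambda_1^tz_{\max}}\quad(t\ge C\tau_1),\qquad\quad\lambda_1^Tz_{\max}\le C\ln\theta. \tag{30}
$$

For the second, (29) provides a level $K=C\ln\theta$ with $n(\{z>K\})\le1/100$. By (5), the artifact which was largest initially has $z\le K$ at time $T$ with probability more than one half. By (9), its mean scaled degree is then at most $C\ln\theta$. That mean is at least $\lambda_1^Tz_{\max}$.

When $\lambda_1^t\le c\ln\theta/\theta$ with $c$ small, the first bound gives $\chi(t)\le1/2$ for every initial network. The second gives a matching lower bound on $T$ for the condensate, in which one artifact holds all the edges and $z_{\max}=\theta$. Thus

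$$
\max_xT=\tau_1(\ln\theta-\ln\ln\theta)+O(\tau_2), \tag{31}
$$

and the condensate attains this value. The time scale $\tau_1$ governs the slowest case even though eigenfunction one is absent from the solution. The hub has to shrink until it is hidden among the largest artifacts of the equilibrium.

### 6.3 Arbitrary Initial Conditions

We now show that under (24), for every initial network,

$$
T=T_A+O(\tau_2),\qquad T_A:=\max_{2\le m\le E}\tau_m\ln^+|A_m|, \tag{32}
$$

where $\ln^+y=\max\{\ln y,0\}$.

For $t\ge T_A+\tau_1$, (26) gives $H(t)^2\le\sum_{m\ge2}e^{-2m}<1/4$. So $T\le T_A+C\tau_2$.

For the converse take $t=T+\lceil C\tau_1\rceil$, with $C$ large enough that the two bounds (30) give $\chi(t)\le\theta$. Put $\sigma=n(\cdot,t)-n$ and $S=\{k:n(k,t)>4n(k)\}$. Since $H(t)\le1/2$,

$$
\|\sigma\mathbf 1_{S^c}\|_n\le3H(t)\le\tfrac32,\qquad\sum_{k\in S}|\sigma(k)|\le3H(t)^2\le\tfrac34 .
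$$

The total mass of $\sigma$ is zero, so

$$
n(\cdot,t+s)-n=\sum_k\sigma(k)\big(P^s(k,\cdot)-\pi\big).
$$

The terms outside $S$ have total norm at most $\frac32\lambda_1^s$. For $s\ge C\tau_1$, (28) bounds the norm of the remaining terms by

$$
C\lambda_1^s\,\theta^{-1/2}\sum_{k\in S}\sigma(k)\,e^{c_0z/12}. \tag{33}
$$

Degrees with $c_0z\le6\ln\theta$ contribute at most $\theta^{1/2}$ to the sum. For the others, $e^{c_0z/6}\le2\theta^{-5}(e^{c_0z}-1)$. By Cauchy–Schwarz and (29) they contribute at most $C\chi(t)\theta^{-2}\le C$.

Hence $\chi(t+s)\le C\lambda_1^s$, which is less than one for some $s=O(\tau_1)$. By (26), every $|A_m|\lambda_m^{t+s}$ is then less than one. So $T_A\le T+C\tau_2$, which completes the proof of (32).

### 6.4 Uniform Initial Conditions

Suppose $E\le N$ and no artifact starts with more than one edge, as in most of the simulations of [1]. Only $\phi_m(0)$ and $\phi_m(1)$ are needed, and (25) gives

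$$
A_m=-\sqrt N\,\phi_m(0)\,(m-1)\Big(1+\frac m\theta\Big).
$$

Thus $A_m^2\le\theta C^m$ and $A_2^2\ge c\theta$. Since $m\tau_m\le\tau_1$, (32) becomes

$$
T=\tfrac12\tau_2\ln\theta+O(\tau_2). \tag{34}
$$

For large $\theta$ this is asymptotically one quarter of (31).

This example also shows that the form of the error in (23) cannot be improved. By (27) and (29), $\sum_k\pi(k)\phi_2(k)^4\le C/\alpha$. Once $\chi(t)\le1$, Cauchy–Schwarz then gives $\sum_kn(k,t)\phi_2(k)^2\le CN$. A second application gives

$$
|A_2|\lambda_2^t=N^{-1/2}\Big|\sum_k\big(n(k,t)-n(k)\big)\phi_2(k)\Big|\le CH(t).
$$

Here $|A_2|\lambda_2^T\ge c$ by (34). With (8) and the monotonicity of $d$, we obtain $d(T+s)\ge c\,e^{-2s/\tau_2}$ for all $s\ge0$. So $t_{\rm mix}(\epsilon)-T$ is indeed of order $\tau_2\ln(1/\epsilon)$ for small $\epsilon$.

## 7 Discussion of other Models

### 7.1 Infinitely Many Artifacts

Let $N\to\infty$ with $E$, $p_r$ and the non-zero initial degrees fixed. The histogram becomes the allele frequency spectrum of the infinite alleles Moran model, a chain on the integer partitions of $E$. For $p_p>0$ its equilibrium is the Ewens sampling formula.

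The transition matrices and equilibria converge on this finite state space, so $d(t)$ converges. So does $H(t)$, whose $k=0$ term tends to zero, and so do the $A_m$ by (25). Our constants do not depend on $N$, and the threshold $3/5$ in (18) leaves room above the $1/2$ in (4). Therefore (8) and (21)–(23) hold in the limit.

Under (24), the bounds (22) also hold with $T$ replaced by the explicit times of Section 6. In this form they pass to the limit as well, so (31), (32) and (34) remain valid.

### 7.2 Relationship to Results in the Literature

Watkins [8] bounded the convergence time of the infinite alleles model from above by $\ln(Ep_r)/p_r$ generations, about $\tau_1\ln\theta$ steps in our notation, and offered this as evidence for a cutoff. Under (24), equations (22) and (31) prove the cutoff as $\theta\to\infty$. They place it earlier by $\tau_1\ln\ln\theta$, which exceeds the width of the window. Equation (32) gives the time for every other initial spectrum.

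For labelled artifacts, Donnelly and Rodrigues [5] found the separation cutoff for $N=2$, and Khare and Zhou [6] obtained chi-square rates from multivariate Hahn polynomials. Corujo [7] proved chi-square and total variation cutoffs from a condensate at fixed $N$, and pointed to the chain on partitions as a subject for further work. Labelled results give upper bounds on $d(t)$, but they do not determine it.

Fulman [9] and Féray and Rivera-Lopez [10] computed worst-case separation distances for down-up and up-down chains on partitions. The commutation argument of Section 4.1 belongs to that line of work. Separation is a stronger distance, and those results do not give the dependence of $d(t)$ on the initial state.

Caddeo and Lubetzky [15] proved cutoff from arbitrary initial conditions for the noisy voter model on graphs of subexponential growth, a class which excludes the complete graph relevant here. Pedrotti and Salez [16] bound the mixing window of a general Markov process by a local Poincaré constant. We do not assume such an inequality, and (22) gives the position of the window as well as its width.

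## 8 Summary and Conclusions

The exact mean degree distribution of [1] determines when the entire law of the degree distribution equilibrates. For all parameters and every initial network, this happens within $O(\tau_2)$ steps of the time $T$ defined in (4). In the power law regime $T$ is given by the amplitude formula (32). It equals $\frac12\tau_2\ln\theta$ for a uniform start and $\tau_1\ln(\theta/\ln\theta)$ for the slowest start, up to $O(\tau_2)$.

We have not found the shape of $d(t)$ inside the window, nor tried to optimise the factor $5$ in (23). The closed forms of Section 6 are proved only under (24). Elsewhere, including the Watts and Strogatz limit $p_r=1$, the main result still holds and $T$ is obtained by inserting the solution of [1] into (4).
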